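\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ga{\gamma}
\def\bM{\boldsymbol{M}}
\def\bz{\boldsymbol{z}}
\def\bg{\boldsymbol{g}}
\def\balpha{\boldsymbol{\alpha}}
\def\blambda{\boldsymbol{\lambda}}

\begin{document}

\title{Continuous right inverses for the asymptotic Borel map in ultraholomorphic classes via a Ritt-type series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of V.~Thilliez's theorem on linear continuous right inverses for the asymptotic Borel map in Carleman ultraholomorphic classes. Each term of the prescribed power series is multiplied by an explicit convergence factor, built from an infinite product and one of its Taylor polynomials, and the resulting series is dominated by a geometric one. The argument uses no Whitney extension theorem, harmonic extension, moment sequence or integral transform. It does not use moderate growth either, so it applies to every logarithmically convex sequence with positive growth index. The extension theorem in polysectors is deduced from the same formula.
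\end{abstract}

\section{Introduction}

J.~F.~Ritt~\cite{Ritt} proved that every formal power series $\sum a_pz^p$ is the asymptotic expansion of a holomorphic function in a given sector. His function has the form $\sum a_pz^p\chi_p(z)$, where the factors $\chi_p$ are asymptotic to $1$ at the vertex and force the series to converge. For the Gevrey version of this result (see J.-P.~Ramis~\cite{Ramis}), in which the remainders must obey prescribed bounds, the usual tool is instead a truncated Laplace transform.

The general quantitative problem is posed as follows. Let $\bM=(M_p)_{p\in\N_0}$ be a sequence of positive numbers, $A>0$, and $S$ a sector in the Riemann surface of the logarithm. Write $\mathcal{A}_{\bM,A}(S)$ and $\Lambda_{\bM,A}(\N_0)$ for the Banach spaces of holomorphic functions $f$ in $S$, and of complex sequences $\blambda=(\lambda_p)_{p\in\N_0}$, with finite norms
$$
\|f\|_{\bM,A,S}:=\sup_{p\in\N_0,\,z\in S}\frac{|f^{(p)}(z)|}{A^pp!M_p},\qquad
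|\blambda|_{\bM,A}:=\sup_{p\in\N_0}\frac{|\lambda_p|}{A^pp!M_p}.
$$
The asymptotic Borel map is $\mathcal{B}f:=(\lim_{z\to0}f^{(p)}(z))_{p\in\N_0}$, and one asks for a right inverse. V.~Thilliez gave the following answer. The notions of strong regularity and growth index are recalled in Subsection~\ref{subsecSeq}.

\begin{theo}[\cite{Thilliez}, Thm.\ 3.2.1]\label{thmThilliez}
Suppose $\bM$ is strongly regular, $0<\ga<\ga(\bM)$, and $S_\ga$ is a sector of opening $\ga\pi$. There is $d=d(\bM,\ga)\ge1$ such that, for each $A>0$, one can find a linear continuous map
$$T_{\bM,A,\ga}:\Lambda_{\bM,A}(\N_0)\longrightarrow\mathcal{A}_{\bM,dA}(S_\ga)$$
with $\mathcal{B}(T_{\bM,A,\ga}\blambda)=\blambda$ for all $\blambda\in\Lambda_{\bM,A}(\N_0)$.
\end{theo}

Thilliez first constructs a flat function with sharp upper and lower bounds. He then combines it with the Whitney extension theorem of J.~Chaumat and A.-M.~Chollet~\cite{CC} and a $\overline\partial$-problem. A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} kept the flat function and simplified the second step. They turn that function into a kernel, show that its moments form a sequence equivalent to $\bM$, and apply a formal Borel transform followed by a truncated Laplace-type transform.

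Later work relaxed the hypothesis of moderate growth to derivation closedness, that is, $M_{p+1}\le D^{p+1}M_p$ for some $D>0$. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS} proved surjectivity in that case by means of A.~Debrouwere's solution of the Stieltjes moment problem in Gelfand--Shilov spaces~\cite{Debrouwere}. Together with I.~Miguel-Cantero~\cite{JMSS}, they then gave a constructive proof, in which the flat function comes from a harmonic extension and the scheme of~\cite{LMS} is applied to it; see also~\cite{Miguel} for further developments. The proofs in~\cite{LMS,JMSS} are the simplest ones known to us.

The aim of this paper is to show that Ritt's original method is enough. The operator will be
$$
T_{\bM,A,\ga}\blambda(z)=\sum_{p=0}^\infty\frac{\lambda_p}{p!}\,z^p\chi_p(hz),
\qquad \chi_p(z)=1-\frac{Q_p}{P_p}\big((m_pz)^{-1/\delta}\big).
$$
Here $h$ is a fixed multiple of $A$, $m_p=M_{p+1}/M_p$, $\ga<\delta<\ga(\bM)$, $P_p$ is an explicit product of linear factors, and $Q_p$ is a Taylor polynomial of $P_p$. The required bounds for $\chi_p$ (Proposition~\ref{propFactors}) come from two observations: the coefficients of $P_p$ are nonnegative, and $|1+u|\ge\max(1,|u|)$ when $\operatorname{Re}u\ge0$. Summing a geometric series and applying Cauchy's inequalities then gives Theorem~\ref{thmThilliez}. No result from the papers above is used.

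The proof never needs to bound $M_{p+1}$ from above in terms of $M_p$. It therefore works for all logarithmically convex sequences with $\ga(\bM)>0$, however fast they grow (Theorem~\ref{thmMain}). We have not found this more general statement in the literature. In Section~\ref{secSeveral} we check that the series also gives the result in several variables of~\cite{LS,LMS}.

The ingredients have classical antecedents. Series with one cut-off function per coefficient solve the ultradifferentiable Borel problem in the works of G.~A.~D\v{z}ana\v{s}ija~\cite{Dz} and H.-J.~Petzsche~\cite{Petzsche}. Our factors are holomorphic counterparts of Petzsche's cut-off functions, which are likewise adapted to the index $p$ by altering the first quotients of the sequence. Canonical products with zeros at the quotients are standard in the theory of quasianalytic classes and ultradistributions~\cite{Mandelbrojt,Komatsu}. Multiplying a function by a Taylor polynomial of its reciprocal is the usual device of Hermite interpolation. What we contribute is the combination of these ideas in the factors $\chi_p$, and their estimates.

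\section{Preliminaries}

\subsection{Notation}

We write $\N_0=\{0,1,2,\dots\}$, and $\mathcal{R}$ for the Riemann surface of the logarithm. For $\ga>0$ put
$$S_\ga:=\{z\in\mathcal{R}:|\arg z|<\ga\pi/2\}.$$
A rotation of the variable only multiplies each derivative by a constant of modulus one, so it suffices to consider these sectors. Throughout, $\bM=(M_p)_{p\in\N_0}$ is a sequence of positive numbers with $M_0=1$, and $m_p:=M_{p+1}/M_p$. Empty sums equal $0$ and empty products equal $1$.

\subsection{Asymptotic expansions}

We recall the standard passage from bounds for the remainders to bounds for the derivatives.

\begin{lemma}\label{lemCauchy}
Given $0<\ga<\delta$, there is $c=c(\ga,\delta)\ge1$ with the following property. If $f$ is holomorphic in $S_\delta$, $C,h>0$, and
$$
\Big|f(z)-\sum_{p=0}^{N-1}\frac{\lambda_p}{p!}z^p\Big|\le Ch^NM_N|z|^N,\qquad N\in\N_0,\ z\in S_\delta,
$$
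then $\|f\|_{\bM,ch,S_\ga}\le C$ and $\mathcal{B}(f|_{S_\ga})=(\lambda_p)_{p\in\N_0}$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ so that, for every $z\in S_\ga$, the closed disc with centre $z$ and radius $\varepsilon|z|$ lies in $S_\delta$. Put $c:=(1+\varepsilon)/\varepsilon$, and let $r_N(z):=f(z)-\sum_{p<N}\lambda_pz^p/p!$. Since $f^{(N)}=r_N^{(N)}$, Cauchy's inequality on that disc gives $|f^{(N)}(z)|\le C(ch)^NN!M_N$. Since $f^{(N)}-\lambda_N=r_{N+1}^{(N)}$, it also gives $f^{(N)}(z)-\lambda_N=O(|z|)$ in $S_\ga$.
\end{proof}

\subsection{Sequences and the growth index}\label{subsecSeq}

\begin{defin}
The sequence $\bM$ is \emph{logarithmically convex} if $(m_p)_{p\in\N_0}$ is nondecreasing. It has \emph{moderate growth} if, for some $A_1\ge1$, one has $M_{p+q}\le A_1^{p+q}M_pM_q$ for all $p,q\in\N_0$. It is \emph{strongly regular} if it has both properties and, in addition, $\sup_{p}\sum_{k\ge p}m_p/((k+1)m_k)<\infty$.
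\end{defin}

\begin{defin}[\cite{Thilliez}]
A logarithmically convex sequence $\bM$ has property $(P_\beta)$ if there are $a\ge1$ and a sequence $(m'_p)_{p\in\N_0}$ such that $a^{-1}m_p\le m'_p\le am_p$ for all $p$, and $((p+1)^{-\beta}m'_p)_{p\in\N_0}$ is nondecreasing. The \emph{growth index} $\ga(\bM)\in[0,\infty]$ is the supremum of the real numbers $\beta$ for which $(P_\beta)$ holds.
\end{defin}

It makes no difference whether the comparison between $m'_p$ and $m_p$ is imposed at $p=0$, since one may replace $m'_0$ by a small positive number and enlarge $a$. The index will enter only through the following well-known inequality (see~\cite[Sect.~2.2]{JMSS}).

\begin{lemma}\label{lemTail}
If $0<\delta<\ga(\bM)$, there is $B>0$ such that
$$\sum_{k=p}^\infty\Big(\frac{m_p}{m_k}\Big)^{1/\delta}\le B(p+1),\qquad p\in\N_0.$$
\end{lemma}

\begin{proof}
Take $\beta>\delta$ such that $(P_\beta)$ holds, and put $\sigma:=\beta/\delta>1$. For $k\ge p$ we have $m_p/m_k\le a^2((p+1)/(k+1))^\beta$. Comparison with an integral bounds the sum by
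$$
a^{2/\delta}\sum_{k=p}^\infty\Big(\frac{p+1}{k+1}\Big)^{\sigma}\le a^{2/\delta}\Big(1+\frac{p+1}{\sigma-1}\Big)\le\frac{a^{2/\delta}\sigma}{\sigma-1}\,(p+1).\qedhere
$$
\end{proof}

\section{Convergence factors associated to $\bM$}\label{secFactors}

Let $\bM$ be logarithmically convex and $0<\delta<\ga(\bM)$. Fix an integer $s\ge\delta$. For $p\in\N_0$, set
$$
P_p(w):=(1+w)^{sp}\prod_{k=p}^\infty\Big(1+\Big(\frac{m_p}{m_k}\Big)^{1/\delta}w\Big)^{s}=\sum_{j=0}^\infty c_{p,j}w^j,
\qquad Q_p(w):=\sum_{j=0}^{sp-1}c_{p,j}w^j.
$$
By Lemma~\ref{lemTail}, $P_p$ is an entire function. Its zeros are negative real numbers and its coefficients $c_{p,j}$ are nonnegative. The same lemma and the inequality $1+x\le e^x$ give
\begin{equation}\label{eqK}
\sum_{j=0}^\infty c_{p,j}=P_p(1)\le2^{sp}e^{sB(p+1)}\le K^{p+1},\qquad K:=(2e^B)^s.
\end{equation}

\begin{defin}
The $p$-th \emph{convergence factor} is
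$$
\chi_p(z):=1-\frac{Q_p(w)}{P_p(w)},\qquad\text{where } w=(m_pz)^{-1/\delta},\quad z\in S_\delta.
$$
\end{defin}

Since $\operatorname{Re}w>0$ for $z\in S_\delta$, the function $\chi_p$ is holomorphic in $S_\delta$. The infinite product makes $\chi_p-1$ flat at $z=0$, and the Taylor polynomial makes $\chi_p$ small for $|z|>1/m_p$. The factor $(1+w)^{sp}$ compensates for the growth of $Q_p$.

\begin{prop}\label{propFactors}
For $p,N\in\N_0$ and $z\in S_\delta$,
\begin{align}
|\chi_p(z)-1|&\le K^{p+1}\frac{M_N}{M_p}|z|^{N-p}\qquad\text{if }p\le N,\label{eqLow}\\
|\chi_p(z)|&\le2K^{p+1}\frac{M_N}{M_p}|z|^{N-p}\qquad\text{if }p\ge N.\label{eqHigh}
\end{align}
\end{prop}

\begin{proof}
Let $w=(m_pz)^{-1/\delta}$. As $c_{p,j}\ge0$, it follows from \eqref{eqK} that
\begin{equation}\label{eqTaylor}
|Q_p(w)|\le K^{p+1}\max(1,|w|)^{sp},\qquad\text{and}\qquad
|P_p(w)-Q_p(w)|\le K^{p+1}|w|^{sp}\ \text{ if }|w|\le1.
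\end{equation}

Suppose first that $N\ge p$. If $\operatorname{Re}u\ge0$, then $|1+u|\ge\max(1,|u|)$. We apply this to $u=w$ and to $u=(m_p/m_k)^{1/\delta}w=(m_kz)^{-1/\delta}$. Because $s\ge\delta$, the factor of index $k$ in $P_p(w)$ has modulus at least $\max(1,1/(m_k|z|))$. Hence
\begin{equation}\label{eqP}
|P_p(w)|\ge\max(1,|w|)^{sp}\prod_{k=p}^{N-1}\frac1{m_k|z|}=\max(1,|w|)^{sp}\,\frac{M_p}{M_N}\,|z|^{p-N}.
\end{equation}
Dividing the first inequality in \eqref{eqTaylor} by \eqref{eqP} gives \eqref{eqLow}.

The case $N=p$ of \eqref{eqLow} and \eqref{eqP} shows that $|\chi_p(z)|\le2K^{p+1}$ and $|P_p(w)|\ge1$. If $|w|\le1$, we also get $|\chi_p(z)|\le|P_p(w)-Q_p(w)|\le K^{p+1}|w|^{sp}$. Now let $N\le p$. Then $0\le\delta(p-N)\le sp$, and so
$$
|\chi_p(z)|\le2K^{p+1}\min(1,|w|)^{sp}\le2K^{p+1}|w|^{\delta(p-N)}=2K^{p+1}(m_p|z|)^{N-p}.
$$
Finally, $M_p/M_N=m_N\cdots m_{p-1}\le m_p^{p-N}$ by logarithmic convexity, which yields \eqref{eqHigh}.
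\end{proof}

\section{Right inverses for the Borel map in sectors}

The next result contains Theorem~\ref{thmThilliez}.

\begin{theo}\label{thmMain}
Let $\bM$ be logarithmically convex and $0<\ga<\ga(\bM)$. Choose $\delta\in(\ga,\ga(\bM))$, take $\chi_p$ and $K$ as in Section~\ref{secFactors} and $c$ as in Lemma~\ref{lemCauchy}, and put $d:=2cK$. For every $A>0$, the formula
\begin{equation}\label{eqT}
T_{\bM,A,\ga}\blambda(z):=\sum_{p=0}^\infty\frac{\lambda_p}{p!}\,z^p\chi_p(2KAz)
\end{equation}
defines a linear map $T_{\bM,A,\ga}:\Lambda_{\bM,A}(\N_0)\to\mathcal{A}_{\bM,dA}(S_\ga)$ of norm at most $4K$, and $\mathcal{B}(T_{\bM,A,\ga}\blambda)=\blambda$ for all $\blambda\in\Lambda_{\bM,A}(\N_0)$.
\end{theo}

\begin{proof}
Put $h:=2KA$. Let $\epsilon_{p,N}$ equal $1$ if $p<N$ and $0$ otherwise. For $p,N\in\N_0$ and $z\in S_\delta$, Proposition~\ref{propFactors} at the point $hz$ gives
\begin{equation}\label{eqTerm}
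\begin{split}
\Big|\frac{\lambda_p}{p!}z^p\big(\chi_p(hz)-\epsilon_{p,N}\big)\Big|
&\le|\blambda|_{\bM,A}A^pM_p|z|^p\cdot2K^{p+1}\frac{M_N}{M_p}(h|z|)^{N-p}\\
&=2^{1-p}K|\blambda|_{\bM,A}\,h^NM_N|z|^N.
\end{split}
\end{equation}
Taking $N=0$, we see that the series \eqref{eqT} converges uniformly in $S_\delta$. Its sum $f$ is holomorphic and depends linearly on $\blambda$. Summing \eqref{eqTerm} over $p$, we obtain
\begin{equation}\label{eqAsymp}
\Big|f(z)-\sum_{p=0}^{N-1}\frac{\lambda_p}{p!}z^p\Big|\le4K|\blambda|_{\bM,A}\,h^NM_N|z|^N,\qquad N\in\N_0,\ z\in S_\delta.
\end{equation}
Since $ch=dA$, Lemma~\ref{lemCauchy} completes the proof.
\end{proof}

\begin{rem}
The constants $d$ and $K$ depend only on $\bM$ and $\ga$ once $\delta$ and $s$ have been chosen. Inequality \eqref{eqAsymp} is the uniform asymptotic expansion asserted in~\cite[Thm.~4.1]{LMS}. The proof is unchanged if the $\lambda_p$ belong to a complex Banach space.
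\end{rem}

\section{An application to polysectors}\label{secSeveral}

Let $n\ge2$ and $S=S_{\ga_1}\times\dots\times S_{\ga_n}$. Denote by $S_{j'}$ the product with the $j$-th factor omitted, and by $\bz_{j'}$ its variable. On any such product $V$, the space $\mathcal{A}_{\bM,A}(V)$ consists of the holomorphic functions with
$$
\|f\|_{\bM,A,V}:=\sup_{\balpha,\ \bz\in V}\frac{|D^{\balpha}f(\bz)|}{A^{|\balpha|}|\balpha|!M_{|\balpha|}}<\infty.
$$
Two points of $S_{\ga_j}$ of modulus less than $r$ are joined in that sector by a path of length at most $(1+\pi\ga_j)r$. Therefore, if every derivative of $f$ is bounded, the limits
$$L_{jm}f:=\lim_{z_j\to0}\partial_j^mf,\qquad m\in\N_0,$$
exist uniformly in the remaining variables. It follows that $L_{jm}$ commutes with differentiation in those variables, and that $L_{kq}L_{jm}f=L_{jm}L_{kq}f$ for $j\ne k$. The \emph{first order family} of a function $f$ on $S$ is $\mathcal{B}_1f:=(L_{jm}f)_{1\le j\le n,\,m\in\N_0}$.

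\begin{defin}
We denote by $\mathfrak{F}_{\bM,A}(S)$ the space of families $\mathcal{G}=(f_{jm})_{1\le j\le n,\,m\in\N_0}$, with $f_{jm}\in\mathcal{A}_{\bM,A}(S_{j'})$, which are \emph{coherent}, in the sense that $L_{kq}f_{jm}=L_{jm}f_{kq}$ for $j\ne k$ and $m,q\in\N_0$, and which satisfy
$$\nu_A(\mathcal{G}):=\sup_{j,m}\frac{\|f_{jm}\|_{\bM,A,S_{j'}}}{A^mm!M_m}<\infty.$$
\end{defin}

The families considered in~\cite[Sect.~5]{LMS} for the parameter $A$ belong to $\mathfrak{F}_{\bM,2A_1A}(S)$, with the same norm. So the extension theorem stated there follows from the next one. The interpolation of one variable at a time is taken from~\cite{Sanz,LS,LMS}.

\begin{theo}
Let $\bM$ be strongly regular and $0<\ga_j<\ga(\bM)$ for $1\le j\le n$. There are $b>1$ and $C>0$, depending only on $\bM$ and $S$, such that for every $A>0$ there is a linear map $U:\mathfrak{F}_{\bM,A}(S)\to\mathcal{A}_{\bM,bA}(S)$ with
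$$\mathcal{B}_1(U\mathcal{G})=\mathcal{G},\qquad\|U\mathcal{G}\|_{\bM,bA,S}\le C\nu_A(\mathcal{G}),\qquad\mathcal{G}\in\mathfrak{F}_{\bM,A}(S).$$
\end{theo}

\begin{proof}
For $R>0$, a holomorphic function $g$ on $V=S$ or $V=S_{j'}$, and a sequence $\bg=(g_p)_{p\in\N_0}$ of such functions, put
$$
[g]_R:=\sup_{\balpha,\ \bz\in V}\frac{|D^{\balpha}g(\bz)|}{\prod_iR^{\alpha_i}\alpha_i!M_{\alpha_i}},\qquad
[\bg]_R:=\sup_{p\in\N_0}\frac{[g_p]_R}{R^pp!M_p}.
$$
Let $H:=nA_1^n$. Logarithmic convexity and moderate growth give
$$\prod_i\alpha_i!M_{\alpha_i}\le|\balpha|!M_{|\balpha|}\le H^{|\balpha|}\prod_i\alpha_i!M_{\alpha_i},$$
and hence
\begin{equation}\label{eqNorms}
[g]_{HR}\le\|g\|_{\bM,R,V}\le[g]_R.
\end{equation}

Take $\chi_p$, $K$ and $d$ from Theorem~\ref{thmMain} with $\ga=\max_j\ga_j$. For a sequence $\bg$ of holomorphic functions on $S_{j'}$ with $[\bg]_R<\infty$, define
$$
T_{j,R}\,\bg(\bz):=\sum_{p=0}^\infty\frac{g_p(\bz_{j'})}{p!}\,z_j^p\chi_p(2KRz_j),\qquad\bz\in S.
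$$
By \eqref{eqTerm} with $N=0$, this series converges uniformly in $S$, and so does each of its termwise derivatives with respect to $\bz_{j'}$. Applying Theorem~\ref{thmMain} to the scalar sequences $(D^{\balpha}g_p(\bz_{j'}))_{p\in\N_0}$, we get
\begin{equation}\label{eqTj}
[T_{j,R}\,\bg]_{dR}\le4K[\bg]_R,\qquad L_{jm}T_{j,R}\,\bg=g_m\quad(m\in\N_0).
\end{equation}
Uniform convergence also allows $L_{kq}$ to be applied termwise when $k\ne j$. Thus
\begin{equation}\label{eqZero}
L_{kq}g_p=0\ \text{ for all }p\quad\Longrightarrow\quad L_{kq}T_{j,R}\,\bg=0.
\end{equation}

Let $\mathcal{G}=(f_{jm})\in\mathfrak{F}_{\bM,A}(S)$ and $R_j:=d^jHA$. Starting from $F_0:=0$ and $C_0:=0$, we construct functions $F_j$, linear in $\mathcal{G}$, such that
$$[F_j]_{R_j}\le C_j\nu_A(\mathcal{G}),\qquad L_{kq}F_j=f_{kq}\quad(k\le j,\ q\in\N_0).$$
Given $F_{j-1}$, put $g_p:=f_{jp}-L_{jp}F_{j-1}$. By \eqref{eqNorms} and the bound for $F_{j-1}$, we have $[\bg]_{R_{j-1}}\le(1+C_{j-1})\nu_A(\mathcal{G})$. So we may set
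$$F_j:=F_{j-1}+T_{j,R_{j-1}}\,\bg.$$
Then \eqref{eqTj} gives $L_{jq}F_j=f_{jq}$, as well as the bound for $F_j$ with $C_j:=C_{j-1}+4K(1+C_{j-1})$. For $k<j$, coherence gives
$$L_{kq}g_p=L_{jp}\big(f_{kq}-L_{kq}F_{j-1}\big)=0,$$
and so $L_{kq}F_j=L_{kq}F_{j-1}=f_{kq}$ by \eqref{eqZero}. This completes the induction. In view of \eqref{eqNorms}, the theorem holds with $U\mathcal{G}:=F_n$, $b:=d^nH$ and $C:=C_n$.
\end{proof}

\end{document}
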